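# A short proof of the Brown theorem for Dehn functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Llosa Isenrich and Weis bounded the Dehn function of a group acting on a simply connected complex in terms of the Dehn function of the complex, the Dehn functions of the vertex stabilizers, and the distortion of the edge stabilizers. We prove their theorem by one induction inside a Cayley graph, without constructing a complex of spaces. The key is to measure paths by a subadditive "size" for which the edge stabilizers are undistorted. We also give a short proof of their bound for higher filling functions.

## 1. Introduction

### The theorem

Write $\delta_H$ for the Dehn function of a finitely presented group $H$. For finitely generated groups $H\le G$, the distortion $\operatorname{dist}_H^G(n)$ is the largest word length in $H$ of an element of $H$ that has length at most $n$ in $G$.

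Every closed edge path in a simply connected simplicial complex $X$ bounds a *van Kampen diagram* [Bri]. This is a finite contractible planar 2-complex with a combinatorial map to $X$ that takes its boundary circuit, read from a base vertex, to the given path. The number $\delta_X(n)$ is the least $A\le\infty$ such that every closed path of length at most $n$ bounds a diagram with at most $A$ triangles.

As in [LW], we take all Dehn, filling and distortion functions to be at least linear, by replacing $\varphi(n)$ with $\max(n,\varphi(n))$. We write $\overline\varphi$ for the least superadditive function above $\varphi$. It is nondecreasing, and $c\,\overline\varphi(n)\le\overline\varphi(cn)$ for integers $c\ge1$. Finally, $G_\sigma$ denotes the pointwise stabilizer of a simplex $\sigma$. For actions without inversions this is the ordinary stabilizer.

**Theorem 1.** *Let $G$ act simplicially and cocompactly on a simply connected simplicial complex $X$. Suppose that the vertex stabilizers are finitely presented, the edge stabilizers are finitely generated, and $[G_e:G_t]<\infty$ whenever $e$ is an edge of a triangle $t$. Then $G$ is finitely presented. Put*
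$$f=\max_v\delta_{G_v},\qquad D=\overline{\max_e\operatorname{dist}^G_{G_e}},$$
*with maxima over orbit representatives of vertices and edges. There is a constant $C$ such that, for all $n\ge 1$,*
$$\delta_G(n)\le Cm\cdot f\big(D(Cm)\big),\qquad\text{where } m=\delta_X(Cn).\tag{1}$$

This is the main theorem of Llosa Isenrich and Weis [LW, Theorem C]. They write it as
$$\delta_G(n)\preccurlyeq\delta_X(n)\cdot f\big(D(\delta_X(n))\big),$$
with the functions understood up to the usual equivalence. Replacing $\delta_X$ by the equivalent function $C\delta_X$ turns (1) into this formula; their proof absorbs an inner constant in the same way. If $X$ is a tree, then $\delta_X(n)=n$ and we get $\delta_G(n)\preccurlyeq n\,f(D(n))$, which is [LW, Theorem B].

Changing finite presentations or generating sets replaces each function $\varphi$ by a function $\varphi'$ with $\varphi(n)\le c\varphi'(cn)$ and vice versa, for some $c$. Then $\overline\varphi(n)\le\overline{\varphi'}(c^2n)$. So these choices affect only the constant in (1), and we may make them as we like.

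### Previous work

Finite presentability of $G$ is a case of Brown's criterion [Bro]. Dehn functions of amalgams and HNN extensions were estimated by Brick [Bk]. Bounds in terms of distortion were given by Bernasconi [Be] and Arzhantseva–Osin [AO]. Brick and Corson [BC] treated complexes of groups with finite edge groups. Barnard, Brady and Dani [BBD] bounded second-order Dehn functions of graphs of groups. Sauer and Weis [SaW] proved a Brown-type criterion for polynomial homological filling functions.

The only proof of Theorem 1 that I know of is the one in [LW]. It starts from Haefliger's construction, arranges injective attaching maps, and adds hexagonal cells that correct for monodromy. This gives a free $G$-complex over $X$. Loops in that complex are homotoped until they project to boundaries of trees. They are then filled using a second estimate, which sums over the subtrees around each vertex.

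### What is new

The inequality is due to [LW]. The contribution here is a simpler proof, which rests on two devices.

1. **Subsets of $G$ replace the complex of spaces.** We attach to each simplex a subset of $G$, and the set attached to a simplex is the intersection of the sets attached to its vertices. There are no attaching maps, hence no monodromy and no correcting cells.
2. **One potential replaces the two-stage estimate.** Passing across a triangle adds at most $2$ to the potential and costs no area. Removing a backtrack does not increase the potential and costs one filling near a vertex stabilizer. Nothing needs to be remembered about earlier steps.

The proof uses only van Kampen's lemma and the independence of choices noted above. It allows inversions, and it proves finite presentability along the way.

The two moves on diagrams are the usual elementary collapses, which also underlie [LW, Lemmas 3.1 and 3.4]. The second is essentially the pinch in Britton's lemma. The covering is in the tradition of Macbeath [M] and Abels–Holz [AH].

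## 2. A covering of the Cayley graph

Choose a finite connected subcomplex $K\subset X$ with $GK=X$. Make it full by adding every simplex spanned by its vertices. For each simplex $\sigma$ of $X$ put
$$N_\sigma=\{g\in G:\ \sigma\subset gK\}.$$
These sets are nonempty and $N_{g\sigma}=gN_\sigma$. Since $K$ is full,
$$N_\sigma=\bigcap_{v\text{ a vertex of }\sigma}N_v.\tag{2}$$

Let $\sigma$ be a vertex or an edge of $K$. Then $N_\sigma$ contains $G_\sigma$. It is a finite union of cosets $G_\sigma g$, because $G_\sigma g$ is determined by the simplicial map $g^{-1}\colon\sigma\to K$. If $e$ is an edge of a triangle $t\subset K$, then $N_e$ is also a finite union of cosets $G_tg$, because $[G_e:G_t]<\infty$.

Let $S$ be a finite set consisting of a representative of each of these cosets, together with a finite generating set $S_\sigma$ of $G_\sigma$ for each vertex and edge $\sigma$ of $K$. Let $\Gamma$ be the graph with vertex set $G$ and an edge from $g$ to $gs$ for each $g\in G$ and $s\in S$. A path *lies in* $N_\sigma$ if all its vertices do. We write $|p|$ for the length of a path and $\bar p$ for its reverse.

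Each $s\in S$ belongs, together with $1$, to $N_v$ for some vertex $v\in K$. By translation, **every edge of $\Gamma$ lies in some $N_v$.**

For $v\in K$, every point of $N_v$ is adjacent to a point of $G_v=\langle S_v\rangle$. Hence every $N_v$ spans a connected subgraph. These sets cover $G$, and those of adjacent vertices meet. Since $X$ is connected, so is $\Gamma$. Thus $\Gamma$ is a Cayley graph of $G$. Let $d$ be its metric.

Choose finite presentations $\langle S_v\mid R_v\rangle$ of $G_v$ for $v\in K$. We compute $f$ and $D$ from these choices, taking the maxima over $K$. Choose an integer $b\ge1$ such that, for each $v\in K$, every element of $G_v$ of $S$-length at most $3$ has $S_v$-length at most $b$. Let $R$ be the finite set consisting of the relators in the $R_v$ and all words in $S^{\pm1}$ of length at most $b+3$ that are trivial in $G$.

The *area* of a loop in $\Gamma$ is the least number of conjugates of elements of $R^{\pm1}$ whose product is freely equal to its label, or $\infty$ if there is no such product. Inserting a backtrack does not change the area. Replacing a subpath $p$ by a path $q$ with the same endpoints changes it by at most $\operatorname{Area}(p\bar q)$.

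Put
$$F(m)=2f(bm),\qquad E(m)=D(5m).$$
Both are nondecreasing, $E$ is superadditive, and $E(m)\ge m$.

**Lemma 2.** *For all vertices $v$, edges $e$ and triangles $t$ of $X$:*

* **(a)** *A loop of length $m$ in $N_v$ has area at most $F(m)$.*
* **(b)** *Any $x,x'\in N_e$ are joined in $N_e$ by a path of length at most $E(d(x,x'))$.*
* **(c)** *If $e\subset t$, every point of $N_e$ is joined by an edge to a point of $N_t$.*

*Proof.* In each part we may translate the simplices involved into $K$.

(a) Join each vertex of the loop by an edge to a point of $G_v$. Consecutive new points are at distance at most $3$, so they are joined by $S_v$-paths of length at most $b$. Thus $m$ relators of length at most $b+3$ convert the loop into a conjugate of an $S_v$-loop of length at most $bm$. The area is at most $m+f(bm)\le F(m)$.

(b) We may assume $m=d(x,x')\ge1$. The points $x,x'$ have neighbours in $G_e$, and these are at distance at most $m+2$. So $x,x'$ are joined in $N_e$ by a path of length at most $D(m+2)+2\le D(m+4)\le E(m)$.

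(c) By the choice of $S$ we have $N_e\subset G_tS$, and $G_t\subset N_t$. ∎

## 3. The induction

Define the **size** $\|p\|$ of a path $p$ in $\Gamma$ from $x$ to $x'$ as the least integer $r\ge0$ such that
$$d(x,x')\le r\qquad\text{and}\qquad |p|\le E(r).$$
The inequality $E(r)\ge r$, the triangle inequality and the superadditivity of $E$ give
$$\|p\|\le|p|\le E(\|p\|),\qquad \|pq\|\le\|p\|+\|q\|.\tag{3}$$
Lemma 2(b) says that any $x,x'\in N_e$ are joined in $N_e$ by a path of size $d(x,x')$, the least possible. So a path with both ends in $N_e$ can be replaced by one in $N_e$ without increasing its size.

Let $c=(v_0,\dots,v_k)$ be an edge path in $X$. A **lift** of $c$ is a path in $\Gamma$ with a decomposition $p_0p_1\cdots p_k$, where $p_i$ is a possibly constant path in $N_{v_i}$. Its **weight** is $\sum_i\|p_i\|$. By (2), the point where $p_{i-1}$ meets $p_i$ lies in $N_e$ for the edge $e=\{v_{i-1},v_i\}$.

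**Lemma 3.** *Let $c$ bound a van Kampen diagram $\Delta$ with $V$ vertices and $A$ triangles. If a loop $\gamma=p_0\cdots p_k$ is a lift of $c$ of weight at most $W-2A$, then*
$$\operatorname{Area}(\gamma)\le V\cdot F(2E(W)).$$

*Proof.* Fix $W$ and induct on the number of edges of $\Delta$. If there are none, then $\gamma=p_0$ is a loop in $N_{v_0}$ of length at most $E(W)$, and Lemma 2(a) applies.

*Case 1: $\Delta$ contains a triangle.* By planarity, some triangle has a side on the boundary circuit. Let their images in $X$ be $t=\{v_{i-1},w,v_i\}$ and $e=\{v_{i-1},v_i\}$. Deleting the open triangle and the open side leaves a diagram with $V$ vertices and $A-1$ triangles. Its boundary path $c'$ is $c$ with $w$ inserted between $v_{i-1}$ and $v_i$.

The paths $p_{i-1}$ and $p_i$ meet in $N_e$. By Lemma 2(c), an edge $s$ leads from their meeting point to some $h\in N_t$. Replace these two pieces by the three pieces
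$$p_{i-1}s,\qquad\text{the constant path at }h,\qquad \bar s\,p_i.$$
By (2) the result is a lift of $c'$. By (3) its weight is at most $W-2(A-1)$. It has the same area as $\gamma$, so the induction hypothesis gives the claim.

*Case 2: $\Delta$ is a tree with at least one edge.* It has a leaf other than the base vertex. At this leaf $c$ has a subpath $(v_{i-1},v_i,v_{i+1})=(u,v,u)$. Deleting the leaf and its edge leaves a diagram with $V-1$ vertices. Its boundary path $c'$ is $c$ with $(u,v,u)$ replaced by $(u)$.

Both ends of $p_i$ lie in $N_{\{u,v\}}=N_u\cap N_v$. By Lemma 2(b), they are joined in this set by a path $q$ with $\|q\|\le\|p_i\|$. Replace the three pieces $p_{i-1},p_i,p_{i+1}$ by the single piece $p_{i-1}\,q\,p_{i+1}$, which lies in $N_u$. This gives a lift $\gamma'$ of $c'$, and by (3) the weight has not increased.

The loop $p_i\bar q$ lies in $N_v$ and has length at most $2E(W)$. By the induction hypothesis and Lemma 2(a),
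$$\operatorname{Area}(\gamma)\le\operatorname{Area}(\gamma')+\operatorname{Area}(p_i\bar q)\le (V-1)F(2E(W))+F(2E(W)).\qquad∎$$

**Proof of Theorem 1.** Let $\kappa\ge1$ be an integer bounding the diameter of the 1-skeleton of $K$. Let $\gamma$ be a loop in $\Gamma$ with edges $s_1,\dots,s_n$, where $n\geq1$. Choose vertices $u_i$ of $X$ such that $s_i$ lies in $N_{u_i}$, and put $u_{n+1}=u_1$.

The terminal point $g_i$ of $s_i$ lies in $N_{u_i}\cap N_{u_{i+1}}$, which means that $u_i,u_{i+1}\in g_iK$. Join these two vertices in $g_iK$ by a path $c_i$ of length at most $\kappa$. Then $g_i\in N_w$ for every vertex $w$ of $c_i$, so $s_i$ followed by constant paths is a lift of $c_i$.

Concatenate these lifts, merging the last piece of each with the first piece of the next. This makes $\gamma$ a lift of the closed path $c=c_1\cdots c_n$, which has length at most $\kappa n$. By (3) the weight is at most $n$.

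Since $c$ bounds a diagram, Lemma 3 shows that $\gamma$ has finite area. Hence $\langle S\mid R\rangle$ is a finite presentation of $G$.

Now let $m=\delta_X(\kappa n)\ge\kappa n$, which we may assume finite, and choose the diagram with $A\le m$. Each of its vertices is on the boundary or on a triangle, so $V\le\kappa n+3A\le4m$. Lemma 3 with $W=3m$ gives
$$\operatorname{Area}(\gamma)\le 4m\,F(2E(3m))=8m\,f\big(2b\,D(15m)\big)\le 8m\,f\big(D(30bm)\big).$$
This proves (1). ∎

**Remark.** The extension to polyhedral complexes in [LW, Remark 3.7] has the same proof. Fullness of $K$ was needed only to know that consecutive pieces of a lift meet in $N_e$, for the corresponding edge $e$ of $c$. For a polyhedral complex, make this part of the definition of a lift; every lift constructed above satisfies it. In Case 1, insert one constant path at $h$ for each further vertex of the polygon. Only the constant in the bound for $V$ changes.

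## 4. Higher filling functions

The companion result [LW, Theorem D] also has a short proof, independent of the above. Following the strategy of [BBD, Proposition 6.1], we fill in the edge spaces and then in the vertex spaces. For chains this can be done over all edges at once, so no induction, polyhedral model or injective attaching map is needed.

For a group $H$ of type $\mathrm F_{j}$, take the universal cover of a $K(H,1)$ with finite $j$-skeleton. Then $\operatorname{FV}^j_H(n)$ is the least bound on the $\ell^1$-norm of an integral $j$-chain needed to fill any cellular $(j-1)$-cycle of norm at most $n$. Up to equivalence it does not depend on the model [Y].

**Theorem 4.** *Let $k\ge2$. Let $G$ act cocompactly and without inversions on a tree $T$, with vertex stabilizers of type $\mathrm F_{k+1}$ and edge stabilizers of type $\mathrm F_k$. Put $\varphi=\max_v\operatorname{FV}^{k+1}_{G_v}$ and $\psi=\max_e\operatorname{FV}^k_{G_e}$. Then*
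$$\operatorname{FV}_G^{k+1}(n)\preccurlyeq\overline\varphi\big(\overline\psi(n)\big).$$

*Proof.* Choose classifying spaces for the vertex and edge groups of the quotient graph of groups, with finite $(k+1)$-skeleta and finite $k$-skeleta respectively. Realize the inclusions by arbitrary cellular maps. The resulting graph of spaces is a $K(G,1)$ [ScW], and it has finite $(k+1)$-skeleton. Its universal cover $Z$ consists of contractible vertex spaces $Z_v$ and cylinders $[0,1]\times Z_e$ on contractible edge spaces, indexed by the vertices and edges of $T$. Thus
$$C_j(Z)=\bigoplus_vC_j(Z_v)\ \oplus\ \bigoplus_eC_{j-1}(Z_e),\qquad \partial(x,y)=(\partial x+\theta y,\,-\partial y),$$
where the chain map $\theta$ is the difference of the attaching maps at the two ends of the cylinders. The edge spaces have finitely many $G$-orbits of $k$-cells. So in degree $k$ the map $\theta$ has $\ell^1$ operator norm at most some integer $L$.

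Let $(x,y)$ be a $k$-cycle of norm at most $n$. Then $y$ is a sum of $(k-1)$-cycles in the edge spaces, and $k-1\ge1$. Filling each of them gives $y=\partial\beta$ with $\|\beta\|_1\le\overline\psi(n)$.

Next, $\partial(x+\theta\beta)=\partial x+\theta y=0$, so $x+\theta\beta$ is a sum of $k$-cycles in the vertex spaces. Filling each of them gives $x+\theta\beta=\partial\alpha$ with $\|\alpha\|_1\le\overline\varphi(n+L\overline\psi(n))$.

Then $\partial(\alpha,-\beta)=(x,y)$, and
$$\|(\alpha,-\beta)\|_1\le\overline\varphi\big(n+L\overline\psi(n)\big)+\overline\psi(n)\le2\,\overline\varphi\big(\overline\psi((L+1)n)\big).\qquad∎$$

The homotopical version for $k\ge4$ [LW, Corollary E] follows as it does there, from the equivalence of $\delta^j_H$ and $\operatorname{FV}^{j+1}_H$ for $j\ge3$ [ABDY].
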